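\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{{\mathbb F}}

\begin{document}

\title[Permutation binomials over prime fields]
{A short proof of the Masuda--Zieve bound for permutation binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that $\gcd(m-n,p-1)\ge\sqrt{p-1}$ for every
permutation binomial $x^m+ax^n$ of the prime field $\F_p$ with $m>n>0$
and $a\ne 0$.  This contains the bound of Masuda and Zieve.  The proof
applies Hermite's criterion to one exponent, chosen by minimality, and then
subtracts one congruence from another.  By examining the case of equality,
we also recover the sharp bound of Ayad, Belghaba and Kihel, and prove a
conjecture of Castro, Figueroa and Guan.
\end{abstract}

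\maketitle


\section{Introduction}

A \emph{permutation polynomial} of a finite field is a polynomial which
induces a bijection from the field to itself.  Their study goes back to
Hermite~\cite{H} and Dickson~\cite{D}, but even those with two terms have
not been classified.  Over a prime field $\F_p$, Wan~\cite{W} and
Turnwald~\cite{T} bounded $p$ in terms of the degree of a permutation
binomial.  Masuda and Zieve~\cite[Thm.~1.3]{MZ} then found a bound in which
the degree plays no role:

\begin{thm}
\label{MZ}
Let $p$ be prime, let $m>n>0$, and let $a\in\F_p^*$.  If $f(x):=x^m+ax^n$
permutes\/ $\F_p$, then $g:=\gcd(m-n,p-1)$ satisfies $p-1\le g(g+1)$.
Equivalently, $g\ge\sqrt{p-(3/4)}-(1/2)$; in particular $g>\sqrt p-1$.
\end{thm}

Their paper also contains an independent existence theorem, based on the
Weil bound, which we do not treat here.  Theorem~\ref{MZ} was sharpened by
Ayad, Belghaba and Kihel~\cite[Thm.~1.7]{ABK}:

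\begin{thm}
\label{ABK}
Under the hypotheses of Theorem~\ref{MZ}, we have $p-1\le g(g-1)$.
\end{thm}

Equality holds for $x^4+3x$ over $\F_7$.  For recent work on the analogous
problem over nonprime fields, see Tang and Fan~\cite{TF}.

Both theorems were proved by Hermite's method: when $g$ is small, one finds
a power $f^\ell$, with $0<\ell<p-1$, in which exactly one term has degree
divisible by $p-1$.  The work lies in locating $\ell$.  Masuda and Zieve
change variables so that $m-n=g$, and then try the exponents $gs$ and
$g(s-1)$, where $s=\lceil (p-1-g)/g^2\rceil$.  If both fail, they obtain
estimates for two residues, and a suitable linear combination of these
residues gives a contradiction.  Ayad, Belghaba and Kihel set aside the
case $g^2\mid(p-1)$, and then choose among three explicit exponents by a
case analysis.

We will see that there is no need to locate $\ell$.  We take the
\emph{first} power of $f$ having any term of degree divisible by $p-1$.  If
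this power has two such terms, then a single subtraction shows that
$p-1\le g^2$, which already implies Theorem~\ref{MZ}.  The change of
variables, the explicit exponents and the estimates all disappear.

This least exponent has been considered before, in connection with the
divisibility of exponential sums.  Castro, Figueroa and Guan~\cite{CFG}
computed it under various hypotheses on $m$ and $n$, and deduced that
certain binomials do not permute $\F_p$.  They stated the following as a
conjecture~\cite[end of \S3]{CFG}, and our argument proves it as well:

\begin{thm}
\label{unique}
Let $p$ be an odd prime, and let $m>n>0$ satisfy
$\gcd(m-n,p-1)\le\sqrt{p-1}$.  Among the pairs $(i,j)\ne(0,0)$ of
nonnegative integers with $mi+nj\equiv 0\pmod{p-1}$, exactly one minimizes
$i+j$.
\end{thm}

In what follows $p$ denotes a prime.  Section~\ref{sec non} contains the
whole proof of Theorem~\ref{MZ}.  In Section~\ref{sec unique} we examine
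the case of equality in that proof, which yields Theorems~\ref{unique}
and~\ref{ABK}.


\section{Nonexistence results}
\label{sec non}

Theorem~\ref{MZ} follows from the next result upon taking $k=m-n$.

\begin{thm}
\label{main}
Let $n,k>0$ and $a\in\F_p^*$, and put $g:=\gcd(k,p-1)$.  If
$f(x):=x^n(x^k+a)$ permutes\/ $\F_p$, then $p-1\le g^2$.
\end{thm}

We need only the easy half of Hermite's criterion~\cite{H,D}, whose
standard proof we include.

\begin{lemma}
\label{hermite}
Suppose $f\in\F_p[x]$ permutes\/ $\F_p$ and $f(0)=0$.  If $0<\ell<p-1$,
then $f^\ell$ does not have exactly one term of degree divisible by $p-1$.
\end{lemma}

\begin{proof}
For $e>0$, the sum $\sum_{c\in\F_p}c^e$ is $-1$ if $(p-1)\mid e$, and is
$0$ otherwise.  Hence the coefficients of the terms in question add up to
$-\sum_c f(c)^\ell=-\sum_c c^\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\ell$ be the least positive integer for which
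\begin{equation}
\label{cong}
n\ell+ki\equiv 0\pmod{p-1},\qquad 0\le i\le\ell,
\end{equation}
has an integer solution $i$.  The value $p-1$ admits the solution $i=0$, so
$\ell\le p-1$.  In fact \eqref{cong} has at least two solutions.  If
$\ell=p-1$, take $i=0$ and $i=\ell$.  If $\ell<p-1$, apply
Lemma~\ref{hermite} to
\[
f^\ell=\sum_{i=0}^{\ell}\binom{\ell}{i}a^{\ell-i}x^{n\ell+ki},
\]
in which every coefficient is nonzero because $\ell<p$.

Put $r:=(p-1)/g$, so that $k/g$ is coprime to $r$.  Our two solutions are
congruent modulo $r$, so the larger one, say $i$, is at least $r$.  Choose
$u$ with $0\le u<r$ and $(k/g)u\equiv -n\pmod r$; that is,
\begin{equation}
\label{base}
ng+ku\equiv 0\pmod{p-1}.
\end{equation}
Subtracting \eqref{base} from \eqref{cong} gives
\[
n(\ell-g)+k(i-u)\equiv 0\pmod{p-1}.
\]
If $u>g$, then $0<i-u<\ell-g$, and this congruence contradicts the
minimality of $\ell$.  So $u\le g$, and now \eqref{base} and the minimality
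of $\ell$ give $\ell\le g$.  Thus
\begin{equation}
\label{chain}
r\le i\le\ell\le g,
\end{equation}
whence $p-1=gr\le g^2$.
\end{proof}

\begin{remark}
The subtraction step is modeled on a classical property of fractions.
Suppose that $k\mid(p-1)$ and $\gcd(n,k)=1$.  Then \eqref{cong} forces
$\ell=kt$ for some integer $t$, and its solutions correspond, via
$nt+i=cr$, to the fractions $c/t$ in the interval $[n/r,(n+k)/r]$.  An
interval of length less than $1$ contains only one fraction of least
denominator, because neighbors in a Farey sequence of order greater than
$1$ have different denominators~\cite[Thm.~31]{HW}.  Farey sequences have
also been combined with Hermite's criterion by Fan~\cite{F}, in the
classification of the permutation binomials $x^n(x^{q-1}+a)$ of $\F_{q^e}$.
\end{remark}

\begin{remark}
We needed a prime field only to ensure that the binomial coefficients are
nonzero.  Consider the permutation binomial $x(x^9+3)$ of $\F_{343}$, given
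in~\cite{MZ}.  With modulus $342$ in \eqref{cong}, the least exponent is
$\ell=36$ and the only solution is $i=34$, but $\binom{36}{34}=630$ is
divisible by $7$.
\end{remark}


\section{Uniqueness results}
\label{sec unique}

We now show that $r=g$ is impossible in \eqref{chain} when $p$ is odd.  Put
$k:=m-n$, and define $g$, $r$ and $\ell$ as in Section~\ref{sec non}.
Since $mi+nj=n(i+j)+ki$, the minimizing pairs in Theorem~\ref{unique} are
the pairs $(i,\ell-i)$ for which $i$ solves \eqref{cong}.

\begin{proof}[Proof of Theorem~\ref{unique}]
Suppose \eqref{cong} has two solutions.  This is all that was used in the
second paragraph of the proof of Theorem~\ref{main}, so the larger solution
$i$ satisfies \eqref{chain}.  By hypothesis $g\le r$, so $r=i=\ell=g$.  The
smaller solution is congruent to $i$ modulo $r$, and hence is $0$.  Thus
$p-1=g^2$ divides $ng$, so $g\mid n$.  Consequently
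\[
n(g-1)+kv\equiv 0\pmod{p-1}
\]
has a solution with $0\le v\le r-1=g-1$.  Since $g^2=p-1>1$, we have
$0<g-1<\ell$, contrary to the minimality of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ABK}]
The prime $p$ is odd, since for $p=2$ we would have $f(0)=f(1)$.  By the
first paragraph of the proof of Theorem~\ref{main}, there are two solutions
of \eqref{cong}.  Theorem~\ref{unique} therefore gives $g^2>p-1=gr$, so
$r\le g-1$ and $p-1\le g(g-1)$.
\end{proof}


\end{document}
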